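# Rotating Turing patterns in two-dimensional Kerr cavities: existence, stability and angular velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A self-focusing Kerr cavity driven by a broad ring-shaped beam with orbital angular momentum (OAM) is proved to support rigidly rotating Turing patterns in the full two-dimensional Lugiato-Lefever equations. For a ring of radius $R$, the first pattern to appear has angular velocity $\omega=2\bar m/R^2+o(R^{-8/3})$. Here $\bar m$ is the OAM of a scalar pump, and an explicit weighted mean of the two OAMs of a vector pump at any polarization bias. It is not the mean OAM per photon. The threshold exceeds the plane-wave value by an amount of order $R^{-4/3}$, and the number of peaks falls below the one-dimensional prediction by an amount of order $R^{1/3}$. Both coefficients are found, as is the correction to $\omega$ on neighbouring branches. For scalar and for balanced pumps with detuning below $41/30$, the first pattern is stable against all small two-dimensional perturbations.

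## 1. Introduction

Diffraction and a Kerr nonlinearity generate Turing patterns in driven optical cavities [1]. Yao, Gibson and Oppo [2] found that these patterns rotate when the pump has OAM $m$. They derived $\omega=2m/R^2$ for a field confined to a circle of radius $R$, and tested it in the plane by simulation. Their results for vector pumps were numerical: a speed tunable between $\pm2m/R^2$ for cylindrical vector beams, and $\omega=(m_L+m_R)/R^2$ for Poincaré beams with equal weights. Kumar, Cardoso and Malomed [3] later studied vortex-pumped states variationally and simulated their azimuthal break-up. Rigorous bifurcation results are available for uniform pumps in one dimension [4,5] and for radial modes on a disk [6]. Polarization patterns under plane-wave pumping are treated in [7,8]. To our knowledge, no rotation law has been proved in two dimensions, or derived for a biased vector pump.

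In this paper we prove such a law for broad pumps near the onset of pattern formation, without freezing the radial coordinate. We construct the rotating solutions and determine their threshold, number of peaks, angular velocity and stability. Scalar and fully structured pumps are handled by one argument.

The anisotropic scaling that we use is that of Newell, Whitehead and Segel [9], which has been applied to convection in slowly varying layers [10]. The radial problem reduces to an operator introduced by Montgomery for vanishing magnetic fields [11].

## 2. The Lugiato-Lefever model in the plane

With the Kerr coefficient scaled to one, the circular components $j=L,R$ obey [2,7]

$$\partial_tE_j=P_j-(1+i\theta)E_j+i\nabla^2E_j+i(|E_j|^2+2|E_{j'}|^2)E_j ,\tag{1}$$

where $j'$ is the other component. We assume $\theta<2$. The scalar model is the case $P_R=E_R=0$.

We regard $E$ as a vector in $\mathbb R^4$. The real matrix $J$ multiplies both components by $i$, and $M$ multiplies $E_j$ by the pump OAM $m_j$. Linearized equations are complexified with an imaginary unit distinct from $J$. Unmarked norms are $L^2$ norms.

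### 2.1 Homogeneous stationary states

For a plane-wave pump, the intensities $I_j=|E_j|^2$ satisfy

$$|P_j|^2=I_j(1+\Delta_j^2),\qquad \Delta_j=\theta-I_j-2I_{j'} .\tag{2}$$

Perturbations of squared wavenumber $K$ evolve with a real matrix $B(K)=B(0)-KJ$. Put

$$S=I_L+I_R,\qquad \eta=\frac{I_L-I_R}{S},\qquad q=\frac{\theta+K}{S}-\frac32,$$

$$W(q)=\sqrt{\eta^2/4+(1-\eta^2)(4q^2-\eta^2)},\qquad G(q)=q-q^2+\eta^2/4+W(q).$$

The following is proved in Appendix A.

**Lemma 1.** *Raise a plane-wave pump from zero at fixed ratio $|P_R/P_L|$. The homogeneous state continued from $E=0$ depends smoothly on the pump and is stable up to a finite threshold. At threshold, the only non-decaying eigenvalue of $B(K)$, $K\ge0$, is a simple zero at a single $K_c\ge2-\theta$. This eigenvalue $\lambda$ has a nondegenerate maximum in $K$ and increases with the pump at a nonzero rate. The threshold state is determined by*

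$$(2q-1)W(q)=4(1-\eta^2)q,\quad q\ge\tfrac12,\qquad S=G(q)^{-1/2},\qquad K_c=(q+\tfrac32)S-\theta .\tag{3}$$

*As the pump ratio varies, $\eta$ varies continuously and takes each value in $[-1,1]$ once. Near $K_c$, the right and left eigenvectors $e(K),e^*(K)$, normalized by $e^*\!\cdot e=1$, satisfy*

$$\bar m(K):=e^*\!\cdot Me=\frac{m_L+m_R}{2}+\frac{(m_L-m_R)\,\eta}{4W(q)} .\tag{4}$$

When no argument is shown, $e$, $e^*$, $\bar m$ and their $K$-derivatives (denoted by primes) are evaluated at $K_c=k_c^2$.

We now take ring-shaped pumps

$$P_j=\sigma\,p_j(r/R)\,e^{im_j\varphi},\qquad p_j\ge0,$$

with strength $\sigma$ and fixed integers $m_j$. Let $y=r/R-1$. Let $B(K;y,\sigma)$ be the stability matrix for the plane-wave pump $\sigma p_j(1+y)$. We call the pump *admissible* if:

- **(P1)** $p_j(|X|)e^{im_j\varphi}$ is a Schwartz function of $X\in\mathbb R^2$;
- **(P2)** $(p_L(\rho),p_R(\rho))$ is at threshold for $\rho=1$ and below threshold for $\rho\ne1$;
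- **(P3)** $p_L'(1)=p_R'(1)=0$, and $b>0$ in the expansion

$$\lambda=c(\sigma-1)-a(K-K_c)^2-by^2+\dots\tag{5}$$

Lemma 1 gives $a,c>0$. Sections 3 and 4 verify (P1)–(P3) for the beams of interest.

### 2.2 Turing instabilities on the ring

Set

$$h=R^{-2/3},\qquad x=\frac{y}{h}=\frac{r-R}{R^{1/3}},\qquad \delta_n=\frac{K_c-n^2/R^2}{h}.$$

*Sector $n$* consists of the perturbations $u=e^{JM\varphi}e^{in\varphi}U(r)$. The *profile* of $u$ is $(2\pi rR^{1/3})^{1/2}U(r)$, regarded as a function of $x\in\mathbb R$ and extended by zero. It has the same norm as $u$.

On scalar functions proportional to $e^{in\varphi}$, the operator $T=-\nabla^2-K_c$ acts to leading order as $h\mathcal T$, where

$$\mathcal T=-\partial_x^2-\delta-2K_cx,\qquad \delta=\delta_n .$$

In view of (5), we introduce the self-adjoint operator

$$H_\delta=a\mathcal T^2+bx^2 ,$$

with form domain $H^2(\mathbb R)\cap L^2(x^2dx)$.

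In the Fourier variable $\xi$, completing the square in $x=i\partial_\xi$ and removing a phase turns $H_\delta$ into

$$-\tilde b\,\partial_\xi^2+(ab/\tilde b)(\xi^2-\delta)^2,\qquad \tilde b=b+4aK_c^2 .$$

Its spectrum is therefore discrete and simple. By rescaling, the lowest eigenvalue is

$$\Lambda(\delta)=C_1\,\nu(\delta/C_2),\qquad C_1=(4ab\tilde b)^{1/3},\qquad C_2=\big(2\tilde b^2/ab\big)^{1/3},\tag{6}$$

where $\nu(\tau)$ is the lowest eigenvalue of the Montgomery operator $-\partial_\xi^2+(\xi^2/2-\tau)^2$. The function $\nu$ tends to infinity as $|\tau|\to\infty$. It has a unique, nondegenerate global minimum $\nu_0=\nu(\tau_0)$, with $\tau_0>0$ [12]. The published numerical values are $\tau_0\approx0.35$ and $\nu_0\approx0.57$.

To justify this reduction, consider any operator

$$\mathcal L=J\nabla^2+e^{JM\varphi}\big[B(0;y,\sigma)+O(R^{-2})\big]e^{-JM\varphi},$$

where the error is a real matrix function of $r$ that vanishes at infinity. For $\operatorname{Re}z>-1$, the operator $\mathcal L-z$ is a relatively compact perturbation of an invertible operator. It is therefore invertible whenever it is injective. The main estimate, proved in Appendix B, is as follows.

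**Lemma 2.** *Along a sequence $R\to\infty$, let $n\ge0$, $0\le\sigma\le1+Ch^2$ and $\operatorname{Re}z\ge-Ch^2$. Let $u$ in sector $n$ satisfy*

$$(\mathcal L-z)u=h^2f,\qquad\|u\|\le1,\qquad\|f\|\le C.$$

*Put $s=(\sigma-1)/h^2$ and $\zeta=(z+2in\bar m/R^2)/h^2$.*

*(a) If $\|u\|=1$, then $s$, $\delta_n$ and $\zeta$ are bounded.*

*(b) Suppose that $s$, $\delta_n$, $\zeta$ converge, with limits again written $s,\delta,\zeta$. Along a subsequence, the profile of $u$ converges in $L^2$ to $\psi e$, where*

$$(cs-H_\delta-\zeta)\psi=e^*\!\cdot f_\infty\tag{7}$$

*and $f_\infty$ is the weak limit of the profile of $f$.*

Part (a) implies that, on sector $n$,

$$\|(\mathcal L-z)^{-1}\|=o(h^{-2})\quad\text{if }|\delta_n|\to\infty,\qquad\text{uniformly for }\operatorname{Re}z\ge-Ch^2.\tag{8}$$

This covers $n=0$ and allows us to construct the unpatterned vortex state.

Let $E^0_j=P_j/(1+i\Delta_j)$ be the local homogeneous state, which is a Schwartz function of $X=\mathbf r/R$. Since $B(0;y,\sigma)$ is invertible, two corrections $R^{-2}E^1(X)+R^{-4}E^2(X)$ reduce the residual in (1) to $O(R^{-5})$ in $L^2$. By (8), the linearization on sector 0 has an inverse $L^2\to H^2$ of norm $O(R^{4/3})$. Since $H^2(\mathbb R^2)$ is an algebra, the contraction principle gives an exact stationary state $E^s$ within $O(R^{-11/3})$ of this approximation.

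The state $E^s$ is smooth in $\sigma$. Differentiating its equation shows that $\partial_\sigma(E^s-E^0)$, like $E^s-E^0$, is uniformly $O(R^{-2})$. From now on $\mathcal L$ is the linearization about $E^s$.

Part (b) locates its eigenvalues. If the limit $\zeta$ is not an eigenvalue of $cs-H_\delta$, then $h^2(\mathcal L-z)^{-1}$ is bounded. Otherwise (7) with $f_\infty=0$ would produce an eigenfunction. Moreover, this resolvent maps weakly convergent profiles to strongly convergent ones. Hence it converges in norm to the compact operator $(cs-H_\delta-\zeta)^{-1}\,e\,e^{*\mathsf T}$.

The Riesz projections then converge in norm as well. Together with (a), this shows that for bounded $s$ and $\delta_n$ the leading eigenvalue in sector $n$ is simple and equals

$$z_n(\sigma)=-\frac{2in\bar m}{R^2}+h^2\big[cs-\Lambda(\delta_n)+o(1)\big].\tag{9}$$

The rest of the spectrum in that sector lies to its left by at least a constant times $h^2$. The eigenfunction $u_n$ and the adjoint eigenfunction $u_n^\dagger$, normalized by $\langle u_n^\dagger,u_n\rangle=1$, have limiting profiles $\psi e$ and $\psi e^*$. Here $\psi$ is the real normalized ground state of $H_\delta$. Consequently

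$$\frac{dz_n}{d\sigma}=\langle u_n^\dagger,(\partial_\sigma\mathcal L)u_n\rangle=c+o(1).\tag{10}$$

Sector $-n$ is the complex conjugate of sector $n$.

### 2.3 Rotating solutions

Let $N_2$ and $N_3$ be the symmetric quadratic and cubic parts of the Kerr term about the threshold state. The Landau coefficient of one-dimensional rolls under a plane-wave pump is

$$\ell=e^*\!\cdot\Big[3N_3(e,e,e)-4N_2\big(e,B(0)^{-1}N_2(e,e)\big)-2N_2\big(e,B(4K_c)^{-1}N_2(e,e)\big)\Big].\tag{11}$$

**Theorem.** *Let $\theta<2$, let the pump be admissible, and fix $\delta_{\max}>C_2\tau_0$. The following hold for all sufficiently large $R$.*

*(i) For every integer $n>0$ with $|\delta_n|\le\delta_{\max}$, a branch of rotating solutions*

$$E_j=e^{im_j\varphi}F_j(r,\varphi-\omega t)\in H^2(\mathbb R^2)$$

*bifurcates from $E^s$ at $\sigma_n=1+h^2\Lambda(\delta_n)/c+o(h^2)$. The function $F$ has minimal angular period $2\pi/n$. At the bifurcation point,*

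$$\omega_n=\frac{2}{R^2}\left[\bar m+R^{-2/3}\Lambda'(\delta_n)\left(\frac{2\bar mK_c}{b}-\frac{\bar m'}{2a}\right)+o(R^{-2/3})\right].\tag{12}$$

*(ii) The state $E^s$ is asymptotically stable for $0\le\sigma<\sigma_*=\min_n\sigma_n$, and unstable just above $\sigma_*$. If $N$ is the largest index attaining the minimum, then*

$$\sigma_*=1+\frac{C_1\nu_0}{c}R^{-4/3}+o(R^{-4/3}),\qquad N=k_cR-\frac{C_2\tau_0}{2k_c}R^{1/3}+o(R^{1/3}),\tag{13}$$

$$\boxed{\ \omega_N=\frac{2\bar m}{R^2}+o(R^{-8/3}).\ }\tag{14}$$

*(iii) If $\ell<0$, branch $N$ lies in $\sigma>\sigma_*$. Close to $\sigma_*$ it is asymptotically stable in $H^2(\mathbb R^2)$ up to rotations, with no symmetry imposed on the perturbation.*

*Proof.* We use two standard results.

- A semigroup on a Hilbert space decays exponentially if its generator has a bounded resolvent on the closed right half-plane [13].
- Suppose a semigroup has finitely many neutral modes and decays exponentially on their complement. With a smooth nonlinearity there is then a locally attracting centre manifold of any finite smoothness. It respects unitary symmetries, and the flow on it decides stability [14].

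Both apply here. Step 1 of Appendix B bounds the resolvent at large $|z|$. Decay in $L^2$ gives decay in the domain $H^2$, on which the nonlinearity is smooth.

By (9) and (10), $\operatorname{Re}z_n$ crosses zero transversally at a unique $\sigma_n$ of the stated form. Restrict (1) to the invariant subspace formed by the sectors $0,\pm n,\pm2n,\dots$. By (8) and (9), its only neutral eigenvalues at $\sigma_n$ are $z_n$ and $\bar z_n$, and the rest of the spectrum is stable. Rotational symmetry gives the reduced equation

$$\dot Z=Z\,\Theta(|Z|^2,\sigma),\qquad\Theta(0,\sigma)=z_n(\sigma).$$

By (10), the equation $\operatorname{Re}\Theta=0$ can be solved for $\sigma$ in terms of small $|Z|^2$. The resulting solutions rotate with $\omega=-\operatorname{Im}\Theta/n$. Appendix C evaluates $-\operatorname{Im}z_n/n$ and gives (12).

For (ii), Lemma 2(a) confines every non-decaying eigenvalue to bounded $s$ and $\delta_n$, where (9) applies. The numbers $\delta_n$ in a bounded interval are $O(R^{-1/3})$ apart. Every minimizing index therefore has $\delta_n\to C_2\tau_0$, which gives (13). Since $\Lambda'(C_2\tau_0)=0$, Eq. (12) becomes (14).

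For (iii), we must allow several indices to be neutral at $\sigma_*$. They all lie in $(N/2,N]$, and their amplitudes $Z_n$ are coordinates on the centre manifold of the unrestricted problem. Let $\ell_{nN}$ be the coefficient of $|Z_N|^2Z_n$ in $\dot Z_n$. Appendix D shows that

$$\ell_{NN}=\varrho^2\Big(\ell\!\int\!\psi^4dx+o(1)\Big),\qquad \ell_{nN}=(2+o(1))\,\ell_{NN}\quad(n\ne N),\tag{15}$$

where $\varrho^2=1/(2\pi R^{4/3})$. For $\ell<0$, branch $N$ is thus supercritical and stable in its own amplitude.

The linearization about this branch commutes with rotation by $2\pi/N$. For neutral $n\neq N$, we have $n\not\equiv-n'\pmod N$ for every neutral $n'$, and $n\equiv n'$ only if $n=n'$. Each such $Z_n$ therefore decouples. Its growth rate is

$$\operatorname{Re}\big(z_n+\ell_{nN}|Z_N|^2\big)+o(\sigma-\sigma_*)=-(c+o(1))(\sigma-\sigma_*)<0 .$$

Only the neutral rotation mode remains. ∎

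## 3. Laguerre-Gaussian pumps

A scalar Laguerre-Gaussian mode with $m\ne0$ and waist $w_0$ has $R=w_0\sqrt{|m|/2}$. Its radial shape is

$$\pi_m(\rho)=\big(\rho^2e^{1-\rho^2}\big)^{|m|/2}=1-|m|y^2+O(y^3).$$

With its peak scaled to threshold it is admissible. Here

$$\lambda=-1+\sqrt{I^2-(\theta+K-2I)^2},$$

and (2) gives

$$K_c=2-\theta,\qquad a=\frac12,\qquad c=\frac{2[1+(\theta-1)^2]}{(2-\theta)^2},\qquad b=c|m|,\qquad\bar m=m,\qquad \bar m'=0 .$$

Equation (11) gives $\ell\propto30\theta-41$ with a positive factor, the classical criterion of [1,4]. A stable rotating pattern therefore exists in the plane for every $\theta<41/30$, every $m\neq0$ and every sufficiently large waist. Its angular velocity at onset is

$$\omega=\frac{4\operatorname{sgn}m}{w_0^2}+o(w_0^{-8/3}).$$

At $\theta=1$, the detuning used in [2], the formulas become

$$\sigma_*\simeq1+\nu_0\,[|m|(|m|+1)]^{1/3}R^{-4/3},\qquad N\simeq R-\tau_0\left[\frac{(|m|+1)^2}{|m|}\right]^{1/3}R^{1/3},$$

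$$\omega_n\simeq\frac{2m}{R^2}\left[1+\frac{\nu'(\delta_n/C_2)}{[|m|(|m|+1)]^{1/3}}\,R^{-2/3}\right].$$

The one-dimensional count of [2], evaluated at threshold, is $k_cR+o(1)$. It exceeds $N$ by an amount that grows with $R$. The one-dimensional model also assigns a single speed to all patterns, whereas in the plane the speed depends on $n$.

Appendix C shows that, to this order, $\omega_n$ equals $2m/r^2$ evaluated at the centroid of the mode. This supports the use of measured pattern radii in [2].

## 4. Fully structured pumps

### 4.1 Cylindrical vector beam pumps

Take $m_L=-m$, $m_R=m$ and

$$(p_L,p_R)=P_c\,(\cos\gamma,\sin\gamma)\,\pi_m ,$$

where $P_c$ is the plane-wave threshold for the bias $\gamma$. A constant relative phase can be removed from (1). By Lemma 1, this pump is admissible for every $\gamma\in[0,\pi/2]$, with $b=c|m|$. Equations (2), (4) and (14) give the tuning curve in parametric form:

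$$\omega_N=-\frac{2m}{R^2}\,\frac{\eta}{2W}+o(R^{-8/3}),\qquad \tan^2\gamma=\frac{(1-\eta)(1+\Delta_R^2)}{(1+\eta)(1+\Delta_L^2)} .\tag{16}$$

Here $\Delta_{L,R}=\theta-S(3\mp\eta)/2$, and $W$ and $S$ are given by (3).

The factor $\eta/2W$ is continuous, lies in $[-1,1]$, and equals $\pm1$ at $\eta=\pm1$. To leading order, the attainable speeds therefore fill exactly the interval between $\pm2m/R^2$ observed in [2].

Weighting the two OAMs by photon number would give $\eta$ in place of $\eta/2W$. Two cases show that this is not the correct rule.

- At $\eta=0$ we have $q=3/2$ and $W=3$. Near balance, the pattern turns six times more slowly than photon weighting predicts. For $\theta=1$, the leading term is $\omega_N\approx-m\cos2\gamma/(3R^2)$.
- At $\eta=\sqrt3/2$ we have $q=W=1$. The leading-order speed is exactly half the photon-weighted value.

At $\gamma=\pi/4$, all the vectors in (11) are symmetric under $L\leftrightarrow R$. On that subspace the plane-wave problem is the scalar one with a tripled Kerr coefficient, so again $\ell<0$ for $\theta<41/30$. By continuity, stability holds in this range of detuning for $\gamma$ near $0$, $\pi/4$ and $\pi/2$. At other biases existence and (16) still hold, and stability follows whenever the explicit number (11) is negative.

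### 4.2 Poincaré pumps

Let $m_L,m_R$ be arbitrary. Let both components share a ring profile that satisfies (P1) and has a unique, nondegenerate global maximum. Lemma 1 again gives admissibility at every bias, and

$$\omega_N=\frac{1}{R^2}\left[m_L+m_R+(m_L-m_R)\frac{\eta}{2W}\right]+o(R^{-8/3}).\tag{17}$$

For $m_L\ne m_R$, the law $(m_L+m_R)/R^2$ therefore holds at leading order if and only if the two pump amplitudes on the ring are equal.

A common profile is not essential. Take $\theta=1$ and $p_j=\pi_{m_j}/\sqrt3$ with $m_j\neq0$. These are Laguerre-Gaussian modes whose waists are chosen so that their rings coincide. For $\rho\ne1$, Eq. (2) gives $I_j\le p_j^2<1/3$. This is below threshold, by the bound $\Gamma\le3S/2$ of Appendix A. At $\rho=1$ the pump is at the balanced threshold, and exchange symmetry gives $b=c(|m_L|+|m_R|)/2$.

This pump is thus admissible. It produces a stable pattern with $\omega_N=(m_L+m_R)/R^2+o(R^{-8/3})$.

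## 5. Conclusion

We have proved that broad OAM pumps create rotating Turing patterns in the two-dimensional Lugiato-Lefever equations. The main results are:

- the law $\omega=2m/R^2$ for the first scalar pattern, with error $o(R^{-8/3})$, and its correction (12) on neighbouring branches;
- the law (17) for overlapping vector pumps at any bias, which contains the scalar, cylindrical-vector and balanced Poincaré cases;
- the threshold and number of peaks (13), which a model confined to a circle does not capture;
- nonlinear stability whenever $\ell<0$, including scalar and balanced pumps with $\theta<41/30$.

These statements hold for large $R$ at fixed OAM, and in a neighbourhood of each bifurcation point that may shrink as $R$ grows. They do not cover patterns far above threshold, top-hat pumps, or Poincaré beams whose two rings have different radii, all of which were simulated in [2].

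## Appendix A. The plane-wave threshold

Write $E_j=e^{i\phi_j}(\sqrt{I_j}+\alpha_j+i\beta_j)$ and $\mu=\lambda+1$. Linearizing (1) gives

$$\mu\alpha=D\beta,\qquad\mu\beta=(2Q-D)\alpha,$$

$$D=S\,\mathrm{diag}(q+\eta/2,\,q-\eta/2),\qquad Q=\begin{pmatrix}I_L&2\sqrt{I_LI_R}\\2\sqrt{I_LI_R}&I_R\end{pmatrix}.$$

Hence $\mu^2=S^2(q-q^2+\eta^2/4\pm W)$. With $\kappa=\sqrt{1-\eta^2}$, we have

$$W^2=4\kappa^2q^2+\eta^2(1/4-\kappa^2).$$

*The critical wavenumber.* Where $W$ is real and $q>0$, the function $G$ is strictly concave in $q^2$, increases for $q<1/2$, and satisfies $G(-q)<G(q)$. It therefore has a unique nondegenerate maximum $g(\eta)^2$. The maximizer is given by the first equation of (3), and $W>0$ there. That equation yields the following bounds.

- If $\kappa\le1/2$, then $2\kappa q\le W\le q$, so $4\kappa^2\le2q-1\le2\kappa$. Also $g^2\ge G(1/2)\ge(1+|\eta|)^2/4$, so $g>0.93$.
- If $\kappa\ge1/2$, then $W\le2\kappa q$, so $2q-1\ge2\kappa\ge1$. Since $\eta^2(\kappa^2-1/4)\le\kappa^2/4$, we have $W\ge1.93\kappa q$ for all $q\ge1$. Thus $2q-1\le2.08\kappa$ and $g^2\ge G(1)\ge\eta^2/4+1.93\kappa>1$.

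Imaginary $W$ requires $\kappa>1/2$ and $|q|<|\eta|/2$. In that case $|\mu/S|^4\le(\eta^2+\kappa^2)/4<g^4$. So the largest value of $\operatorname{Re}\mu$ over all real $K$ is $\Gamma=Sg(\eta)$. It is attained once, by a simple eigenvalue.

The symmetric part of the linear system has largest eigenvalue $\|Q\|$. Therefore

$$\Gamma\le\|Q\|=\tfrac12S\big(1+\sqrt{1+3\kappa^2}\big)\le\tfrac32S .$$

In both cases above, $q+1/2\ge\sqrt{1+3\kappa^2}$. Hence $q+3/2\ge2g$, and $K_c\ge2-\theta>0$ when $\Gamma=1$.

*Continuation.* The Jacobian determinant of (2) equals $\det B(0)$. It is positive while $\Gamma\le1$, because $K=0$ is then stable. The region $\Gamma\le1$ is bounded, so the state continues smoothly until $\Gamma=1$.

*Transversality.* Put $\vartheta_j=-2\Delta_j/(1+\Delta_j^2)\in[-1,1]$ and $\Gamma_j=\partial\Gamma/\partial I_j$. Differentiate (2) at fixed pump ratio and use $I_L\Gamma_L+I_R\Gamma_R=1$. The rate of change of $\Gamma$ with the pump is then a positive multiple of

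$$1+I_LI_R\big[\vartheta_L(\Gamma_R-2\Gamma_L)+\vartheta_R(\Gamma_L-2\Gamma_R)\big].$$

Write $g_\eta=dg/d\eta$. The second term has modulus at most

$$\frac{\kappa^2}{2g^2}\max\big(|g-\eta g_\eta|,\,3|g_\eta|\big).$$

Since $g>0.93$, this is less than one provided $\Xi=2\kappa^2gg_\eta$ satisfies $|\Xi|<4g^3/3$. Differentiating $G$ in $\eta$ at its maximum gives

$$\Xi=\eta\Big[\frac{\kappa^2}2-(2q-1)\Big(q+\frac{3-8\eta^2}{16q}\Big)\Big].$$

For $\kappa\le1/2$, the last factor lies in $[-1/8,1]$, so $|\Xi|\le1<4g^3/3$. For $\kappa\ge1/2$, it lies in $(0,\,0.69+1.04\kappa]$. Using $|\eta|\kappa\le1/2$, we find

$$|\Xi|\le1.04(0.69+1.04\kappa)\le2.52\kappa<4g^3/3 .$$

The crossing is thus transversal, and the threshold depends continuously on the pump ratio. So $\eta$ passes through all of $[-1,1]$. Each value occurs once, because (2) and (3) recover the ratio from $\eta$.

*Weights.* The left eigenvector belonging to $(\alpha,\beta)$ is $(\beta,\alpha)$. Hence $\bar m$ averages the $m_j$ with weights proportional to $\alpha_j\beta_j=\mu\alpha_j^2/D_{jj}$.

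For $\kappa>0$ we have $D>0$, and $D^{-1/2}\alpha$ is the top eigenvector of the symmetric matrix $D^{1/2}(2Q-D)D^{1/2}$. The diagonal entries of this matrix differ by $S^2\eta$, and its eigenvalues by $2S^2W$. The normalized weights therefore differ by $\eta/2W$, which is (4). For $\kappa=0$ the components decouple and $W=1/2$, so (4) holds again. ∎

## Appendix B. Reduction to the radial problem

We prove Lemma 2, passing to subsequences where needed.

**Step 1: large $z$.** Split $u=u_++u_-$ along the eigenspaces $J=\pm i$. The complex-linear part of the linearized Kerr term is $J$ times a Hermitian matrix. The diagonal blocks of $\mathcal L$ are therefore $-1$ plus skew-adjoint operators, up to $O(R^{-2})$. The off-diagonal blocks are bounded.

Let $f_1=(\mathcal L-z)u$, with $\operatorname{Re}z\ge-1/2$ and $\operatorname{Im}z$ large and positive. The first row gives

$$\|u_+\|\le C(\|u\|+\|f_1\|)/\operatorname{Im}z .$$

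Pairing the second row with $u_-$ and taking real parts gives $\|u_-\|\le C(\|u_+\|+\|f_1\|)$. Negative $\operatorname{Im}z$ is symmetric, and large $\operatorname{Re}z$ is controlled by the numerical range. So the resolvent is uniformly bounded for $\operatorname{Re}z\ge-1/2$, $|z|\ge C$. In the lemma, $z$ is therefore bounded, and $u$ is bounded in $H^2$.

**Step 2: localization.** Fix $d>0$. By (P2), the matrices $B(K;y,\sigma)-z$ have inverses of size $O(1/(1+K))$, uniformly for $|y|\ge d$. Take a partition of unity on the scale $R^{1/2}$ and freeze the coefficients on each patch. The freezing and commutator errors are $O(R^{-1/2})$. Hence

$$\|w\|_{H^2}\le C_d\|(\mathcal L-z)w\|\quad\text{for } w\text{ supported in }|y|\ge d .$$

Apply this to $u$ multiplied by nested cutoffs in $y$. Each commutator gains a factor $1/R$, so

$$\|u\|_{H^2(|y|\ge d)}\le C_dh^2\|f\|+O(R^{-\infty}).\tag{18}$$

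If $(\sigma,z)$ had a limit other than $(1,0)$, the same estimate would hold on the whole plane and force $u\to0$. Thus $\sigma\to1$ and $z\to0$ in both parts of the lemma. In part (a), the $H^2$ bound and (18) also show that $n/R$ is bounded.

**Step 3: the energy estimate.** Let $\chi(y)$ be supported in $|y|<d$ and equal to one near $y=0$. From here on, $U=\chi e^{-JM\varphi}u$ and $\tilde f=\chi e^{-JM\varphi}f$. Put $B(K)=B(K;0,1)$ and $\epsilon=R^{-1}+|\sigma-1|$. By (P3),

$$(B(-\nabla^2)+V-z)U=h^2\tilde f+O(R^{-2}),$$

$$V=y^2B_2+(\sigma-1)B_1-\frac{2inM}{R^2}+O(|y|^3+\epsilon|y|+\epsilon^2),$$

where $e^*\!\cdot B_2e=-b$ and $e^*\!\cdot B_1e=c$.

Fix a small window around $K_c$, independent of $d$, on which $\lambda(K)\le-\frac a2(K-K_c)^2$. Set $\lambda(K)$, $e(K)$ and $e^*(K)$ to zero outside it, and define

$$A=e^*(-\nabla^2)\cdot U,\qquad v=U-e(-\nabla^2)A .$$

This splitting commutes with $B(-\nabla^2)$. On the $v$ part, $B(-\nabla^2)-z$ has a uniformly bounded inverse $L^2\to H^2$. Hence

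$$\|v\|_{H^2}\le C(\|y^2U\|+\epsilon),\tag{19}$$

$$(\lambda(-\nabla^2)-z)A+e^*(-\nabla^2)\cdot VU=h^2e^*(-\nabla^2)\cdot\tilde f+O(R^{-2}).\tag{20}$$

Let $Y$ be $y$ truncated to $[-d,d]$, and put $\mathcal N=\|TA\|+\|YA\|$. The functional calculus gives

$$\|e(-\nabla^2)A-eA\|+\|e^*(-\nabla^2)A-e^*A\|\le C\|TA\| .$$

Also $\|y^2U\|\le d\|yU\|$. For small $d$, Eq. (19) therefore yields

$$\|U-eA\|+\|TU\|+\|yU\|\le C(\mathcal N+\epsilon),\tag{21}$$

with $C$ independent of $d$. Pairing (20) with $A$ gives

$$\Big[z+\frac{2in\bar m}{R^2}-c(\sigma-1)\Big]\|A\|^2=\langle A,\lambda(-\nabla^2)A\rangle-b\|YA\|^2+O(d\mathcal N^2+\epsilon\mathcal N+\epsilon^2+h^2).\tag{22}$$

Fix $d$ small and take real parts. We obtain

$$(1-\sigma)_+\|A\|^2+\mathcal N^2\le C\big(h^2+(\sigma-1)^2\big).$$

In part (a), $\|A\|$ is bounded below by (18) and (19), so $s$ is bounded. In both parts, then, $\mathcal N=O(h)$. Equation (22) now bounds $\zeta$ in part (a).

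**Step 4: compactness.** Let $\hat U$ be the profile of $U$. On profiles, $T$ acts exactly as $-h\partial_x^2+(n^2-\frac14)/r^2-K_c$. Thus (21) gives

$$\|(\partial_x^2+\delta_n)\hat U\|+\|x\hat U\|\le C .\tag{23}$$

The Fourier transform of $\hat U$ is bounded in $H^1$, and hence pointwise. In part (a), at least half its mass lies in a set $|\xi^2-\delta_n|\le C'$. The measure of this set tends to zero as $|\delta_n|\to\infty$. So $\delta_n$ is bounded, which completes (a).

For bounded $\delta_n$, Eq. (23) makes $\hat U$ precompact in $L^2$. By (21), its limit is $\psi e$, with $\psi$ in the form domain of $H_\delta$.

**Step 5: the limit equation.** Applying (18) with arbitrarily small $d$, together with $\|yU\|=O(h)$, gives $\|y^2U\|=o(h)$. Hence $\|VU\|=o(h)$.

Let $\Psi\propto e^{in\varphi}$ be a scalar function with a fixed profile $\psi_1\in C_c^\infty(\mathbb R)$. Then $T^k\Psi$ has profile $h^k(\mathcal T^k\psi_1+o(1))$. It follows that

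$$\lambda(-\nabla^2)\Psi=-aT^2\Psi+O(h^3),\qquad e^*(-\nabla^2)\Psi=e^*\Psi+O(h).$$

Pair (20) with $\Psi$. On the support of $\Psi$ we have $y=hx=O(h)$. The drift term contributes $-2in\bar mR^{-2}\langle\Psi,A\rangle+O(h/R)$, and $h/R=o(h^2)$. Dividing by $h^2$ gives (7). ∎

We record one refinement. Equations (19) and (20) give $\|v\|=o(h)$ and $\|T^2A\|=o(h)$. Therefore

$$U=eA+e'\,TA+o(h),\qquad h^{-1}TA\rightharpoonup\mathcal T\psi\ \text{ as profiles}.\tag{24}$$

Away from the ring, the proof uses only Lipschitz continuity of the coefficients in $X$. It therefore applies when $M$ is replaced by zero in $\mathcal L$. It also applies to adjoints, with $(J,M,B,e,e^*)$ replaced by $(-J,-M,B^{\mathsf T},e^*,e)$.

## Appendix C. The angular velocity

The error in (9) is too large to give (12) directly. We therefore compare with

$$\mathcal L^0=J\nabla^2+B(0;y,\sigma_n),$$

acting on functions proportional to $e^{in\varphi}$. This operator has real radial coefficients, so its simple leading eigenvalue $z^0$ is real. Let $u^0$ be its adjoint eigenfunction, with limiting profile $\psi e^*$.

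The function $U=\chi e^{-JM\varphi}u_n$ satisfies

$$(\mathcal L^0-2inM/r^2-z_n)U=O(R^{-2}).$$

Pairing with $u^0$ and taking imaginary parts gives

$$\omega_n=-\frac{\operatorname{Im}z_n}{n}=2\operatorname{Re}\frac{\langle u^0,Mr^{-2}U\rangle}{\langle u^0,U\rangle}+O(R^{-3}).$$

Write $\langle\cdot\rangle$ for expectation in $\psi$. We have $R^2/r^2=1-2hx+O(y^2)$. Moreover, $e^*\!\cdot(M-\bar m)e=0$, and the $K$-derivative of $e^*(K)\cdot(M-\bar m)e(K)$ at $K_c$ is $\bar m'$. Applying (23) and (24) to both eigenfunctions gives

$$\omega_n=\frac2{R^2}\Big[\bar m+h\big(\bar m'\langle\mathcal T\rangle-2\bar m\langle x\rangle\big)+o(h)\Big].$$

The Hellmann-Feynman formula gives $\Lambda'=-2a\langle\mathcal T\rangle$. Stationarity of the ground-state energy under translations of $\psi$ gives $b\langle x\rangle=2aK_c\langle\mathcal T\rangle$. Substitution yields (12). ∎

## Appendix D. The cubic coefficients

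Let $n$ and $N$ be neutral at $\sigma_*$, with $n=N$ allowed. Their limiting profiles involve the same $\psi$. The sectors $0$ and $n\pm N$ are not neutral, so the reduced equations have no quadratic terms. The usual centre-manifold expansion gives, for $n\ne N$,

$$\ell_{nN}=\big\langle u_n^\dagger,\;6N_3(u_n,u_N,\bar u_N)+2N_2(u_n,w_1)+2N_2(u_N,w_2)+2N_2(\bar u_N,w_3)\big\rangle ,$$

$$w_1=-2\mathcal L^{-1}N_2(u_N,\bar u_N),\qquad w_2=-2(\mathcal L-z_n-\bar z_N)^{-1}N_2(u_n,\bar u_N),$$

$$w_3=-2(\mathcal L-z_n-z_N)^{-1}N_2(u_n,u_N).$$

Here $N_2$ is taken about $E^s$. For $n=N$, the coefficient is half the same expression.

Each $N_2$ term has the form $\langle\Phi^\dagger,\mathcal R\Phi\rangle$. The operator $\mathcal R=(\mathcal L-z)^{-1}$, with $z$ imaginary and $O(1/R)$, acts in a sector $j$ with $j^2/R^2=K+O(h)$, where $K=0$ or $K=4K_c$. The functions $\Phi$ and $\Phi^\dagger$ are products of two eigenfunctions. By (8), $\|\mathcal R\|=o(h^{-2})$.

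We may discard the tails (18) and replace $E^s$ by $E^0$ in $N_2$, at a cost $o(\varrho^2)$. By (23), the profiles of $\Phi/\varrho$ and $\Phi^\dagger/\varrho$ are then bounded in $H^2\cap L^2(x^2dx)$. They converge in $L^2$ to constant vectors times $\psi^2$.

On such functions, $\mathcal L-z$ equals $B(K)$ up to $O(h\varrho)$ in norm, and likewise for the adjoint. With $B=B(K)$ acting on profiles, this gives

$$\mathcal R\Phi=B^{-1}\Phi+\mathcal R\,r_1,\qquad \mathcal R^*\Phi^\dagger=B^{-\mathsf T}\Phi^\dagger+\mathcal R^*r_2,\qquad\|r_1\|+\|r_2\|=O(h\varrho).$$

Using both identities,

$$\langle\Phi^\dagger,\mathcal R\Phi\rangle=\langle\Phi^\dagger,B^{-1}\Phi\rangle+\langle B^{-\mathsf T}\Phi^\dagger,r_1\rangle+\langle r_2,\mathcal Rr_1\rangle=\langle\Phi^\dagger,B^{-1}\Phi\rangle+o(\varrho^2).$$

Each resolvent may therefore be replaced by $B(0)^{-1}$ or $B(4K_c)^{-1}$. The $N_3$ term converges because the profiles converge in $L^4$. For $n\ne N$ we obtain $\ell_{nN}=\varrho^2\big(2\ell\int\psi^4dx+o(1)\big)$, and half of this for $n=N$. This is (15). ∎
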